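\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem*{maintheorem}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Explicit compact Weyl-parallel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50}

\begin{abstract}
We give a short proof of the theorem of Derdzinski and Terek that, in every
dimension $n\ge5$ and every indefinite signature, there are compact
pseudo-Riemannian manifolds with parallel Weyl tensor which are neither
conformally flat nor locally symmetric. The metrics are given by a single closed
formula containing a free periodic function, and live on the product of a
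three-dimensional solvmanifold and a torus. In the real-analytic case we
determine exactly when two of them are locally isometric.
\end{abstract}

\maketitle

\section*{Introduction}

A pseudo-Riemannian manifold of dimension $n\ge4$ is called \emph{essentially
conformally symmetric}, or \emph{ECS}, if its Weyl tensor $W$ is parallel, while
neither $W$ nor the covariant derivative $\nabla R$ of the curvature tensor
vanishes identically. Roter \cite{roter} found examples in each dimension
$n\ge4$. Such metrics are necessarily indefinite \cite{dr77}, and their local
structure is known \cite{dr09}.

The \emph{rank} of an ECS manifold is the dimension of its Olszak distribution
\cite{olszak}. In other words, it is the dimension, at any point, of the space of
covectors $\xi$ with $\xi\wedge W(X,Y,\cdot\,,\cdot)=0$ for all vectors $X,Y$.
It always equals $1$ or $2$.

The first compact examples, of dimensions $5,8,11,\dots$, are due to Derdzinski
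and Roter \cite{dr10}. Derdzinski and Terek \cite[Theorem~A]{dt24} then proved
the following result.

\begin{maintheorem}
For each $n\ge5$ and each indefinite signature, some compact $n$-manifold, which
is a nontrivial torus bundle over the circle, carries rank-one ECS metrics of
that signature that are geodesically complete and not locally homogeneous. The
local-isometry types of these metrics form an infinite-dimensional moduli space.
\end{maintheorem}

The bound $n\ge5$ is sharp \cite[Corollary~F]{dt23}. The proof in \cite{dt24}
chooses an integer polynomial of degree $n-2$ and realizes its roots as the
multipliers of a periodic Riccati system, using the inverse and implicit mapping
theorems in Banach spaces. It then builds a discrete subgroup of an extension of
a Heisenberg group. The survey \cite{terek} and the recent paper \cite{dt26}
rely on \cite{dr10,dt24} for these examples, and we know of no other proof.

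Here we prove Theorem~A by writing the metrics down. Let $m=n-2$, fix signs
$\ve_1,\dots,\ve_m\in\{1,-1\}$, and set
\begin{equation}\label{met}
g_\phi=\sqrt{1-\ddot\phi/\phi}\;\Bigl(2\,dt\,ds+\ve_1e^{2t}dx_1^2
+\ve_2e^{-2t}dx_2^2+\phi^2\sum_{i=3}^m\ve_i\,dx_i^2\Bigr),
\end{equation}
where $\phi=\phi(t)$ is \emph{any} nonconstant positive smooth function of period
$\log\frac{3+\sqrt5}{2}$ with $\ddot\phi<\phi$. Each $g_\phi$ is an ECS metric,
and descends to a compact quotient of $\R^n$ which does not depend on $\phi$.
There is no differential equation to solve, and the proof uses none of the
results cited in this paper.

Several ingredients are borrowed. The metrics \eqref{met} belong to Roter's
family (Remark~\ref{compare}), here written in the classical Rosen coordinates of
plane waves. Compactifying by means of a lattice invariant under a period map is
the method of \cite{dr10,dt24}, and \cite{dt24} also uses the Ricci tensor to
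distinguish local-isometry types. For constant $\phi$ and all $\ve_i=1$, formula
\eqref{met} gives the product of a flat factor and a four-dimensional
Cahen--Wallach space; compact quotients of the latter appear in \cite{ko} and
\cite[Example~4.11]{lt}. That a recurrent Weyl tensor can sometimes be made
parallel by a local conformal change is the idea behind Roter's ``simple''
conformally recurrent metrics; see \cite{mm} and the references there. Our
contribution is to observe that this can be done globally and explicitly, if the
period map is allowed to have the eigenvalue $1$, which the construction in
\cite{dt24} excludes.

\section*{Outline of the construction}

Section~\ref{pr} computes the curvature of a diagonal plane wave. In
Section~\ref{mo} a Wronskian identity shows that the square root in \eqref{met}
makes the Weyl tensor parallel. The point is that $e^t$ and $e^{-t}$ solve the
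same equation $\ddot y=y$. The Weyl tensor of the metric in parentheses thus
involves only one function, $1-\ddot\phi/\phi$, which one conformal factor can
absorb. Section~\ref{li} recovers $\phi$ from the curvature. The last two sections
form the quotient, a mapping torus, and complete the proof of Theorem~A.

\section{Preliminaries}\label{pr}

Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$R(X,Y,Z,V)=g(R(X,Y)Z,V)$, while $\Ric(Y,Z)$ is the trace of $X\mapsto R(X,Y)Z$.
We write $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$ and
$2\alpha\beta=\alpha\otimes\beta+\beta\otimes\alpha$ for $1$-forms
$\alpha,\beta$. There is no summation convention.

Let $u_1,\dots,u_m$ be positive smooth functions of $r\in\R$, where $m=n-2$. On
$\R^n$, with coordinates $r,s,x_1,\dots,x_m$, consider the metric
\begin{equation}\label{ros}
g=2\,dr\,ds+\sum_{i=1}^m\ve_iu_i^2\,dx_i^2 .
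\end{equation}
With primes standing for $d/dr$, put
\[
k_i=u_i''/u_i,\qquad k=(k_1+\dots+k_m)/m,\qquad\omega_i=u_i\,dr\wedge dx_i .
\]
Since $dr$ is null and orthogonal to every $dx_i$, all vectors $X,Y$ satisfy
\begin{equation}\label{inn}
\langle\omega_i(X,\cdot),\,\omega_j(Y,\cdot)\rangle
=\ve_i\delta_{ij}\,dr(X)\,dr(Y),
\end{equation}
where $\langle\,,\rangle$ is the inner product induced by $g$. The next lemma is a
standard computation, included for completeness.

\begin{lemma}\label{curv}
The metric \eqref{ros} is geodesically complete, the forms $dr$ and $\omega_i$
are parallel, and
\[
\Ric=-mk\,dr\otimes dr,\qquad
W=\sum_{i=1}^m\ve_i(k_i-k)\,\omega_i\otimes\omega_i .
\]
\end{lemma}

\begin{proof}
Write $\partial_i=\partial/\partial x_i$. The covariant derivatives of coordinate
fields along one another all vanish, except possibly for
\begin{equation}\label{con}
\nabla_{\partial_r}\partial_i=\nabla_{\partial_i}\partial_r
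=(u_i'/u_i)\,\partial_i,\qquad
\nabla_{\partial_i}\partial_i=-\ve_iu_iu_i'\,\partial_s .
\end{equation}
Hence $\nabla dr=0$ and $\nabla_X(u_i\,dx_i)=-u_i'\,dx_i(X)\,dr$, which gives
$\nabla\omega_i=0$.

Along a geodesic with parameter $\tau$, by \eqref{con}, $r$ is an affine function
of $\tau$, each $u_i^2\,dx_i/d\tau$ is constant, and
$d^2s/d\tau^2=\sum_i\ve_iu_iu_i'\,(dx_i/d\tau)^2$. Thus $r$, then the $x_i$, and
then $s$ are obtained by integrating smooth functions defined for all
$\tau\in\R$. This proves completeness.

Again by \eqref{con}, $R(\partial_s,\cdot)=R(\partial_i,\partial_j)=0$ and
$R(\partial_r,\partial_i)\partial_r=k_i\partial_i$. The symmetries of $R$ now
yield
\[
R=\sum_i\ve_ik_i\,\omega_i\otimes\omega_i
=\sum_i\ve_i(k_i-k)\,\omega_i\otimes\omega_i
+k\sum_i\ve_i\,\omega_i\otimes\omega_i .
\]
By \eqref{inn}, each $\ve_i\,\omega_i\otimes\omega_i$ has the Ricci contraction
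$-dr\otimes dr$. This gives the formula for $\Ric$, and shows that the first sum
on the right is trace-free. The last sum is the Kulkarni--Nomizu product of $g$
and $dr\otimes dr$, to which the term $2\,dr\,ds$ contributes nothing. Therefore
the first sum is $W$.
\end{proof}

\section{The model manifolds}\label{mo}

From now on $n\ge5$, so that $m\ge3$. We fix
\[
\lambda=(3+\sqrt5\,)/2,\qquad p=\log\lambda,
\]
and denote by $\PP$ the set of nonconstant smooth functions
$\phi:\R\to(0,\infty)$ of period $p$ such that $\ddot\phi<\phi$, where dots stand
for $d/dt$. For instance, $1+c\cos(2\pi t/p)$ lies in $\PP$ for small $c>0$.
A suitable choice of the signs $\ve_i$ gives \eqref{met} any prescribed
indefinite signature. Two of these $m\ge3$ signs must agree, and we number them
so that $\ve_1=\ve_2$.

Given $\phi\in\PP$, set
\begin{equation}\label{dat}
\begin{gathered}
\rho=(1-\ddot\phi/\phi)^{1/4},\qquad r=\int_0^t\rho^2\,dt,\\
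u_1=\rho\,e^t,\qquad u_2=\rho\,e^{-t},\qquad u_3=\dots=u_m=\rho\,\phi .
\end{gathered}
\end{equation}
As $\rho$ is positive and periodic, $t\mapsto r$ is a diffeomorphism of $\R$, and
$p$-periodic functions of $t$ become periodic functions of $r$. With $r$ replacing
$t$ as a coordinate, the metric $g_\phi$ on $\R^n$ is exactly \eqref{ros}. Let
$f=u_3''/u_3$, which we regard as a periodic function of $r$.

\begin{lemma}\label{key}
One has $k_1=k_2=f+1$ and $k_3=\dots=k_m=f$. The function $f$ is nonconstant.
\end{lemma}

\begin{proof}
Let $i=1$ or $i=2$, so that $u_i=\rho y$ with $y=e^{\pm t}$. Since
$d/dr=\rho^{-2}d/dt$,
\[
u_i'u_3-u_iu_3'=\dot y\phi-y\dot\phi .
\]
Applying $d/dr$ once more, and using $\ddot y=y$, we obtain
\[
(k_i-f)\,u_iu_3=\rho^{-2}y\,(\phi-\ddot\phi)=\rho^2y\phi=u_iu_3 .
\]
This proves the first claim.

Suppose that $f$ is constant. Integrating $u_3''=fu_3$ over a period gives $f=0$,
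so that the periodic function $u_3$ is constant. Thus
$u_3^4=\phi^4-\phi^3\ddot\phi$ equals a constant $c$. Evaluating at a maximum and
at a minimum of $\phi$, we get $\max\phi^4\le c\le\min\phi^4$, although $\phi$ is
nonconstant.
\end{proof}

Lemmas~\ref{curv} and~\ref{key} show that, for $g_\phi$,
\begin{equation}\label{wey}
\Ric=-(mf+2)\,dr\otimes dr,\qquad
W=\sum_{i=1}^m\ve_ia_i\,\omega_i\otimes\omega_i,
\end{equation}
with the \emph{nonzero constants} $a_1=a_2=1-2/m$ and $a_3=\dots=a_m=-2/m$.

\begin{theorem}\label{ecs}
For every $\phi\in\PP$, the metric $g_\phi$ is a geodesically complete rank-one
ECS metric, and is not locally homogeneous.
\end{theorem}

\begin{proof}
Completeness is part of Lemma~\ref{curv}. By \eqref{wey}, $W$ is nonzero and
parallel. Since $f$ is periodic and nonconstant, the tensor
$\nabla\Ric=-mf'\,dr\otimes dr\otimes dr$ vanishes at some points but not at all
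of them. This rules out both local symmetry and local homogeneity.

As all $a_i\ne0$, the $2$-forms $W(X,Y,\cdot\,,\cdot)$ have the same span as
$\omega_1,\dots,\omega_m$. The condition $\xi\wedge\omega_i=0$ means that $\xi$
is a combination of $dr$ and $dx_i$. It holds for all $i$ precisely when $\xi$ is
a multiple of $dr$, and so the rank is one.
\end{proof}

\section{Local-isometry types}\label{li}

Keep $n$ and the signs $\ve_i$ fixed. Call $\phi,\psi\in\PP$ \emph{equivalent} if
$\psi(t)=C\phi(\pm t+c)$ for some sign and some constants $C>0$ and $c\in\R$.

\begin{theorem}\label{mod}
For $\phi,\psi\in\PP$, the metrics $g_\phi$ and $g_\psi$ on $\R^n$ are isometric
if and only if $\phi$ and $\psi$ are equivalent. If $\phi$ and $\psi$ are
real-analytic and inequivalent, then no nonempty open subset of $(\R^n,g_\phi)$
is isometric to an open subset of $(\R^n,g_\psi)$.
\end{theorem}

\begin{proof}
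If $\psi(t)=C\phi(t+c)$ or $\psi(t)=\phi(-t)$, then $g_\psi$ is the pullback of
$g_\phi$ under the map sending $(t,s,x_1,\dots,x_m)$ to, respectively,
\[
(t+c,\,s,\,e^{-c}x_1,\,e^cx_2,\,Cx_3,\dots,Cx_m)\quad\text{or}\quad
(-t,\,-s,\,x_2,\,x_1,\,x_3,\dots,x_m).
\]
Equivalent functions thus give isometric metrics.

Conversely, let $\Phi$ map a nonempty connected open set $U\subseteq(\R^n,g_\phi)$
isometrically onto an open subset of $(\R^n,g_\psi)$. Assume that either $U=\R^n$,
or $\phi$ and $\psi$ are real-analytic. Tildes will mark the objects associated
with $\psi$. By \eqref{inn} and \eqref{wey}, for every vector $X$,
\[
\langle W(X,\cdot\,,X,\cdot),\,W(X,\cdot\,,X,\cdot)\rangle
=(a_1^2+\dots+a_m^2)\,[dr(X)]^4,
\]
and likewise for $g_\psi$, with the same $a_i$. Hence $\tilde r\circ\Phi=\pm r+b$
for a constant $b$. Comparing the Ricci tensors, we get
\begin{equation}\label{inv}
\tilde f(\pm r+b)=f(r)
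\end{equation}
on the interval $r(U)$. Under either of our assumptions, \eqref{inv} then holds on
all of $\R$. Substituting $\tilde r=\pm r+b$, we may therefore treat $\tilde t$
and the $\tilde u_i$ as functions of $r$, and by Lemma~\ref{key} each $\tilde u_i$
solves the same equation $u''=k_iu$ as $u_i$.

The solutions of $u''=(f+1)u$ are $\rho\,(\alpha e^t+\beta e^{-t})$, with
$\alpha,\beta\in\R$. Those bounded on some half-line are the multiples of $u_1$
and the multiples of $u_2$. The solutions of $u''=fu$ are
$u_3(\alpha+\beta\int u_3^{-2}dr)$. As $u_3$ is positive and periodic, the bounded
ones are the multiples of $u_3$. Consequently, up to positive constant factors,
$\tilde u_3$ equals $u_3$, and $(\tilde u_1,\tilde u_2)$ equals $(u_1,u_2)$ or
$(u_2,u_1)$. Since \eqref{dat} gives
\[
e^{2t}=u_1/u_2,\qquad\phi^2=u_3^2/(u_1u_2),
\]
and similarly for $\psi$, it follows that $t=\pm\tilde t+c$ and
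$\psi(\tilde t\,)=C\phi(t)$ with constants $c$ and $C>0$.
\end{proof}

\section{Proof of Theorem A: existence}\label{ex}

Write the points of $\R^n$ as $(t,z)$, where $z=(s,x_1,\dots,x_m)\in\R^{n-1}$,
and let
\[
Dz=(s,\,\lambda^{-1}x_1,\,\lambda x_2,\,x_3,\dots,x_m).
\]
The vectors $v=(1,1)$ and $w=(\lambda^{-1},\lambda)$ form a basis of the
$(x_1,x_2)$-plane. Both $\lambda$ and $\lambda^{-1}$ solve $\mu^2=3\mu-1$, so that
$Dv=w$ and $Dw=3w-v$. Hence $D$ maps the lattice
\[
\Lambda=\Z\times(\Z v+\Z w)\times\Z^{m-2}\subset\R^{n-1}
\]
onto itself, and induces an automorphism of the torus $T^{n-1}=\R^{n-1}/\Lambda$.
Let $M$ be its mapping torus, that is, the quotient of $\R\times T^{n-1}$ by the
powers of
\[
\gamma(t,z)=(t+p,\,Dz).
\]
It is a compact manifold, and a $T^{n-1}$-bundle over the circle $\R/p\Z$.

For any $\phi\in\PP$, the coefficients of \eqref{met} depend on $t$ alone, so
$g_\phi$ is invariant under translations in $z$. It is also invariant under
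$\gamma$, because $\phi$ has period $p$ and $e^p=\lambda$. Thus $g_\phi$ descends
to $M$. The covering $\R^n\to M$ is then a local isometry. By Theorem~\ref{ecs},
the resulting metric on $M$ is a geodesically complete rank-one ECS metric, of the
prescribed signature, which is not locally homogeneous.

\section{Proof of Theorem A: further conclusions}\label{fc}

A trivial torus bundle over the circle is a torus. However,
$\pi_1M=\Lambda\rtimes_D\Z$ has no Abelian subgroup of finite index. In fact, a
subgroup of finite index contains $\gamma^j$ and the translation by $jv$ for some
$j\ge1$, and these do not commute since $D^jv\ne v$. The bundle is therefore
nontrivial, and $M$ is not even covered by a torus.

It remains to count the moduli. By Theorem~\ref{mod}, the local-isometry types of
our real-analytic metrics on $M$ correspond bijectively to the equivalence classes
of real-analytic $\phi\in\PP$. These functions form a nonempty $C^2$-open subset
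of an infinite-dimensional vector space, and the classes are the orbits of a
two-dimensional Lie group. Concretely, for any $N\ge1$ the functions
\[
\phi(t)=1+\sum_{j=1}^Nc_j\cos(2\pi jt/p),\qquad
c_j>0,\quad\sum_{j=1}^N\bigl[1+(2\pi j/p)^2\bigr]c_j<1,
\]
lie in $\PP$. They are pairwise inequivalent: their mean value $1$ forces $C=1$,
and the substitutions $t\mapsto\pm t+c$ preserve the absolute values of Fourier
coefficients. Thus, for every $N$, the manifold $M$ carries an $N$-parameter family
of metrics as in Theorem~A, no two of which are locally isometric anywhere. This
completes the proof of Theorem~A. \qed

\begin{remark}\label{compare}
In the coordinates $r$, $\hat s=2s-\sum_i\ve_iu_iu_i'x_i^2$ and
$\hat x_i=u_ix_i$, the metric $g_\phi$ takes Roter's form
\[
\sum_i\ve_i(k+a_i)\,\hat x_i^2\,dr^2+dr\,d\hat s+\sum_i\ve_i\,d\hat x_i^2 .
\]
The function and the traceless endomorphism used in \cite{dt24} are therefore
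$k=f+2/m$ and $\mathrm{diag}(a_1,\dots,a_m)$, and the multipliers are
$\lambda,\lambda^{-1},1,\dots,1$. The examples in \cite{dt24} have instead $m$
distinct multipliers, all different from $1$. The analytic result of \cite{dt24}
on realizing nearly arbitrary positive multipliers is of independent interest. It
is not part of Theorem~A, and we neither use nor reprove it.
\end{remark}

\end{document}
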